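\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{The Excess Rate of $n$-Channel Entropy-Constrained Multiple-Description Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entropy-constrained quantizers that produce $K$ descriptions of an $L$-dimensional source vector at high resolution. Performance is measured by the total rate, in nats per vector, spent above the rate-distortion bound for the side and central distortions. The best multiple-description lattice vector quantizers (MD-LVQ) have excess rate $\frac12\log(KL^2)+O(1)$.

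We show that the smallest excess rate over all quantizers is $\frac12\log(KL)+O(1)$, where the error is bounded by an absolute constant. The upper bound comes from a construction with central cells of varying size and a modulated density of side points. It is governed by the normalized second moment of a $KL$-dimensional sphere, and it strictly lowers the MD-LVQ distortion for every $K\ge2$ and $L\ge1$. The lower bound assumes nothing about the cells, the labeling or the decoders.

For two scalar descriptions we also give an explicit design whose distortion product is within $2.39$~dB of the rate-distortion bound.
\end{abstract}

\section{Introduction}
A multiple-description quantizer sends a source vector over $K$ unreliable channels. Each description alone gives a reconstruction with side distortion $d_s$, and all of them together give a smaller central distortion $d_c$. For the Gaussian source the best tradeoff between the rate and these two distortions is known, both for two descriptions~\cite{ozarow,elgamal} and for $K$ descriptions~\cite{wang}. It is approached as the vector dimension $L$ grows. At high resolution it bounds the product $d_cd_s^{K-1}$, and the question for a designer is how close to this bound a quantizer of a given dimension can come.

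The first answers concerned two scalar descriptions. Vaishampayan's index assignments~\cite{v93} with a uniform central quantizer leave a gap of $3.07$~dB~\cite{vb}. Tian and Hemami reduced the gap to $2.67$~dB by using central cells of unequal size~\cite{th1}, and the quantization splitting of Chen, Tian, Berger and Hemami reduced it to about $2.6$~dB~\cite{chen}.

Two-channel multiple-description lattice vector quantization (MD-LVQ) was analyzed in~\cite{vss}. There the side distortion is expressed through $G(S_L)$, the normalized second moment of an $L$-dimensional sphere. \O stergaard, Jensen and Heusdens~\cite{ojh} extended the scheme to $K$ channels. Their distortion formula contains a factor $G(S_L)\psi_L^2$, where $\psi_L$ is found in closed form for $K\le3$, and for larger $K$ the formula rests on a conjecture. Better labelings were later found by Huang and Wu~\cite{huang} and by Liu and Zhu~\cite{liu}, and~\cite{huang} shows asymptotic optimality for a given lattice and sublattice. Zhang, \O stergaard, Klejsa and Kleijn~\cite{zhang} expressed the side distortion for every $K$ through $G(S_{KL-L})$. To our knowledge this is the best high-resolution constant available for general $K$ and $L$. Staggering the side lattices does not change it~\cite{zkk}. Schemes that trade the distortions for intermediate numbers of descriptions against each other~\cite{pradhan,gao} address a different question.

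In all these lattice designs the central cells are congruent. For two descriptions, Goyal, Kelner and Kova\v{c}evi\'c~\cite{goyal} observed that optimized cells shrink in a periodic pattern, and Tian and Hemami~\cite{th2} explained this by an asymptotic analysis. The optimum over all quantizers was left open.

In this paper we determine that optimum, as a total rate per vector, up to an absolute additive constant. MD-LVQ pays for finite dimension twice: about $\frac12\log L$ nats for the central cells and about $\frac12\log(KL)$ nats for the labeling. We show that the two losses can be merged into a single loss of about $\frac12\log(KL)$, and that no quantizer avoids this loss. The new constant is strictly better than that of~\cite{zhang} for every $K$ and $L$, and it gives a lower expected distortion in the packet-loss model of~\cite{ojh}.

Several ingredients are borrowed. Unequal central cells are the idea of~\cite{goyal,th1,th2}, and we claim no novelty for them when $K=2$. Splitting a refinement index among the descriptions follows~\cite{th3}. Grouping $K$-tuples by their mean follows~\cite{huang,zhang}. The lower bound starts from Ozarow's auxiliary noise~\cite{ozarow,wang}. What we add is the $KL$-dimensional sphere formula for all $K$, a modulation of the side codebooks that always improves on this formula, and an anti-concentration argument that produces the term $\frac12\log K$ in the lower bound.

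Section~\ref{sec:prelim} fixes notation and defines the excess rate. Section~\ref{sec:label} constructs the labeling, and Section~\ref{sec:high} states the main results. A scalar design is given in Section~\ref{sec:scalar} and numerical values in Section~\ref{sec:num}. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}
Logarithms are natural and $|\cdot|$ is the Euclidean norm. The source vector $X\in\R^L$ has a density $f$, a finite second moment and a finite differential entropy $h(X)$. We write $\phi_s$ for the centered Gaussian density with covariance $s$ times the identity. Throughout, $K\ge2$.

\subsection{Lattice and Sphere Properties}
Let $G(\Lambda)$ be the normalized second moment of a lattice $\Lambda$, and let $\omega_n$ be the volume of the unit ball in $\R^n$. Put
\[
G(S_n)=\frac{\omega_n^{-2/n}}{n+2},\qquad \delta_n=\frac n2\log\big(2\pi e\,G(S_n)\big).
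\]

\begin{lemma}\label{lem:delta}
We have $\delta_{KL}-\delta_L<\min\{\delta_{KL-L},\frac12\log K\}$ and $\delta_{KL}<\frac12\log(KL)$. Moreover $\delta_n=\frac12\log(\pi n)-1+o(1)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
With $s=n/2$ we have $\delta_n=F(s)$, where $F(s)=s-s\log(s+1)+\log\Gamma(s+1)$. The digamma function satisfies $\psi(x)<\log x-\frac1{2x}$ and $\psi'(x)<\frac1x+\frac1{x^2}$. Hence $F'(s)<\frac1{2(s+1)}$ and $F''<0$. Since $F(0)=0$, strict concavity gives $\delta_{KL}<\delta_L+\delta_{KL-L}$. Integrating the bound on $F'$ gives the other two inequalities. The expansion is Stirling's formula.
\end{proof}

Zador's constant $b_L$ is the infimum of $d\,e^{2H/L}$ over finite quantizers of the uniform law on $[0,1)^L$, where $H$ is the output entropy and $d$ is the mean squared error per dimension. It satisfies $b_1=1/12$, $b_L\le G(\Lambda)$ for every lattice, and $G(S_L)\le b_L\le\Gamma(2+2/L)\,G(S_L)$~\cite{zador}. Therefore
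\begin{equation}\label{eq:beta}
\beta_L\triangleq\frac L2\log(2\pi e\,b_L)\quad\text{satisfies}\quad \delta_L\le\beta_L<\delta_L+1 .
\end{equation}
We use two classical facts. First, any sequence of quantizers of $X$ with entropy $H$ and distortion $d\to0$ obeys~\cite{gll}
\begin{equation}\label{eq:zador}
\liminf\Big(H-h(X)+\frac L2\log(2\pi e\,d)\Big)\ge\beta_L .
\end{equation}
Second, with the floor taken in each coordinate, we have~\cite{linder}
\begin{equation}\label{eq:renyi}
H(\lfloor X/\Delta\rfloor)=h(X)-L\log\Delta+o(1),\qquad \Delta\to0 .
\end{equation}

\subsection{Index Assignments}
A $K$-description quantizer consists of measurable maps $\alpha_0,\dots,\alpha_{K-1}$ from $\R^L$ to countable sets, together with decoders. Description $k$ is $I_k=\alpha_k(X)$, which we assume has finite entropy, and $I=(I_0,\dots,I_{K-1})$. Side decoder $k$ outputs $y_k(I_k)\in\R^L$, and the central decoder outputs $\hat X$, a function of $I$. In MD-LVQ, $\hat X$ is the nearest point of a central lattice and the $y_k$ lie in a sublattice. Here no such structure is imposed.

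\subsection{Rate and Distortion Performance}
The side entropy and the distortions, all per dimension, are
\[
R_s=\frac1{KL}\sum_kH(I_k),\qquad d_s=\frac1{KL}\sum_kE|X-y_k(I_k)|^2,\qquad d_c=\frac1LE|X-\hat X|^2 .
\]
A \emph{high-resolution sequence} is a sequence of quantizers with $d_s\to0$ and $d_c/d_s\to0$, for fixed $K$, $L$ and $f$.

\begin{definition}
With $c_K=(K-1)^{K-1}/K^K$, the excess rate of a quantizer is
\[
\Ex=KLR_s-Kh(X)+\frac L2\log\frac{(2\pi e)^K\,d_c\,d_s^{K-1}}{c_K}.
\]
We denote by $\Ex^*_{K,L}$ the infimum of $\liminf\Ex$ over all high-resolution sequences.
\end{definition}

The high-resolution rate-distortion bound is $\Ex\ge0$, and the distortion product exceeds this bound by the factor $e^{2\Ex/L}$. The result of~\cite{zhang} says that MD-LVQ with central lattice $\Lambda$ attains in the limit
\begin{equation}\label{eq:old}
\Ex=\frac L2\log\big(2\pi e\,G(\Lambda)\big)+\delta_{KL-L}.
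\end{equation}
Even if $G(\Lambda)$ were equal to $G(S_L)$, this would be $\frac12\log(KL^2)+O(1)$.

\section{Construction of Labeling Function}\label{sec:label}
The labeling has two stages. The first assigns $K$-tuples of side points to regions of a cube. The second quantizes each region finely, at a scale adapted to its volume.

\subsection{Cost Functional}
\begin{definition}
A \emph{template} consists of a cube $\Omega\subset\R^L$, finite lists $\mathcal C_0,\dots,\mathcal C_{K-1}$ of points of $\R^L$, and a partition of $\Omega$ into regions $V_t$ indexed by the tuples $t=(y_0,\dots,y_{K-1})\in\mathcal C_0\times\dots\times\mathcal C_{K-1}$. Each region is a finite, possibly empty, union of boxes. The side distortion and the cost of the template are
\[
D=\frac1{KL\vol\Omega}\sum_t\int_{V_t}\sum_k|x-y_k|^2dx,\qquad
\Phi=\frac{D^{K-1}}{c_K}\cdot\frac{\sum_t(\vol V_t)^{1+2/L}}{\vol\Omega}\cdot\prod_k\Big(\frac{\#\mathcal C_k}{\vol\Omega}\Big)^{2/L}.
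\]
\end{definition}
The cost does not change when the template is scaled.

\begin{theorem}\label{theo:refine}
Every template yields a high-resolution sequence with
\[
\limsup\Ex\le\frac L2\log\big((2\pi e)^K\,b_L\,\Phi\big).
\]
The sequence is balanced: the bound holds with $LR_s$ replaced by $\max_kH(I_k)$, and the distortion of the average of $\kappa$ side reconstructions depends asymptotically only on $\kappa$. The pair $(d_s,d_c)$ can follow any prescribed high-resolution path up to factors $1+o(1)$. If the second stage uses only scaled copies of a lattice $\Lambda$, the same holds with $G(\Lambda)$ in place of $b_L$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:refine}.
\end{proof}

\subsection{Reducing the Cost Functional}
For a tuple $t$ let $\bar y=\frac1K\sum_ky_k$ and $z=(y_k-\bar y)_k$. The vector $z$ lies in a subspace $\mathcal H\subset(\R^L)^K$ of dimension $KL-L$. By~\cite[Theorem III.1]{ojh}, the squared error of the mean of $\kappa$ of the points $y_k$, averaged over all subsets of size $\kappa$, is
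\begin{equation}\label{eq:split}
|x-\bar y|^2+\frac{K-\kappa}{\kappa(K-1)}\cdot\frac{|z|^2}K .
\end{equation}
So $V_t$ should lie close to $\bar y$, and what remains is to choose its volume as a function $w(z)$.

The best MD-LVQ labelings take $w$ constant on a ball of $\mathcal H$. The cost, however, asks for small $\int w^{1+2/L}$ when $\int w$ and $\int|z|^2w$ are given. This suggests
\begin{equation}\label{eq:w}
w(z)=(1-|z|^2)_+^{L/2},
\end{equation}
which is proportional to the projection onto $\mathcal H$ of the uniform law on a $KL$-dimensional ball. With evenly spread side points, this profile has cost
\[
\Phi_0\triangleq\frac{G(S_{KL})^K}{G(S_L)} .
\]
Evenly spread side points are themselves not optimal. The cost drops further when two of the side codebooks are modulated in opposite phase.

\begin{theorem}\label{theo:template}
For every $K\ge2$ and $L\ge1$ there is a number $\Phi_1<\Phi_0$ with the following property. For each $\eta>0$, some template has cost at most $\Phi_1$ and satisfies $|x-\bar y|^2\le\eta D$ for all $t$ and all $x\in V_t$.
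\end{theorem}
\begin{proof}
See Appendix~\ref{app:template}.
\end{proof}

\section{High-Resolution Analysis}\label{sec:high}
\subsection{Optimal Excess Rate}
\begin{theorem}\label{theo:ach}
For every $K\ge2$ and $L\ge1$ there is a balanced high-resolution sequence with
\begin{equation}\label{eq:new}
\limsup\Ex<\beta_L+\delta_{KL}-\delta_L .
\end{equation}
Averaging any $\kappa$ of its side reconstructions, $1\le\kappa<K$, gives distortion $(1+o(1))\frac{K-\kappa}{\kappa(K-1)}d_s$. The same holds with scaled copies of any lattice $\Lambda$ in the second stage if $\beta_L$ is replaced by $\frac L2\log(2\pi e\,G(\Lambda))$.
\end{theorem}
\begin{proof}
The right side of~\eqref{eq:new} equals $\frac L2\log((2\pi e)^Kb_L\Phi_0)$. Apply Theorem~\ref{theo:refine} to the templates of Theorem~\ref{theo:template}, and let $\eta\to0$ slowly along the sequence. The distortion ratios follow from~\eqref{eq:split}.
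\end{proof}

By Lemma~\ref{lem:delta}, this is strictly below~\eqref{eq:old} for every $K$, $L$ and $\Lambda$. The next theorem limits any further improvement.

\begin{theorem}\label{theo:conv}
There is an absolute constant $C$ such that, for every $K\ge2$, $L\ge1$ and source $X$, every high-resolution sequence satisfies
\[
\liminf\Ex\ge\max\Big\{\beta_L,\ \frac12\log(KL)-C\Big\}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

The bound $\beta_L$ is a routine combination of Ozarow's argument with~\eqref{eq:zador}. The second bound is the substantial one. Together with Lemma~\ref{lem:delta} and~\eqref{eq:beta}, the two theorems give our main result.

\begin{corollary}\label{cor:main}
For all $K\ge2$ and $L\ge1$,
\[
\frac12\log(KL)-C\le\Ex^*_{K,L}<\frac12\log(KL)+1
\qquad\text{and}\qquad
\beta_L\le\Ex^*_{K,L}<\beta_L+\frac12\log K .
\]
\end{corollary}

Thus going from one description to $K$ costs less than $\frac12\log K$ extra nats per vector, in every dimension. In~\eqref{eq:old} the corresponding cost $\delta_{KL-L}$ is unbounded in $L$.

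\subsection{Total Expected Distortion}
Now let each description be lost independently with probability $p$. As in~\cite{ojh}, the receiver uses the central decoder if all descriptions arrive, outputs zero if none does, and otherwise averages the side reconstructions it has. Put
\[
\hat K_1=1-p^K,\qquad \hat K_2=\sum_{\kappa=1}^K\binom K\kappa p^{K-\kappa}(1-p)^\kappa\frac{K-\kappa}{2\kappa K}.
\]

\begin{corollary}\label{cor:da}
Fix a lattice $\Lambda$, and let $N\to\infty$ and $N^{K/(K-1)}\nu\to0$. There are quantizers with $H(I_k)\le h(X)-\log(N\nu)$ for every $k$ whose expected distortion per dimension satisfies
\[
d_a\le\frac{p^K}LE|X|^2+(1+o(1))\Big(\hat K_1G(\Lambda)+\hat K_2\,\gamma\,N^{\frac{2K}{L(K-1)}}\Big)\nu^{2/L},
\qquad
\gamma=2\Big(\frac{G(S_{KL})^K}{K\,G(S_L)}\Big)^{\frac1{K-1}} .
\]
\end{corollary}
\begin{proof}
In the lattice version of Theorem~\ref{theo:ach}, prescribe the path
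\[
d_c\sim G(\Lambda)\nu^{2/L},\qquad d_s\sim(c_K\Phi_0)^{\frac1{K-1}}N^{\frac{2K}{L(K-1)}}\nu^{2/L}.
\]
The strict inequality~\eqref{eq:new} then gives the entropy bound for all large $N$. Summing the distortions over the loss patterns gives the claim.
\end{proof}

This is the distortion formula of~\cite{ojh} with $\gamma$ in place of $G(S_L)\psi_L^2$. The value corresponding to~\eqref{eq:old} is $2K^{-1/(K-1)}G(S_{KL-L})$, which is larger than $\gamma$ by Lemma~\ref{lem:delta}. The optimization over $\nu$, $N$ and $K$ in~\cite{ojh} applies to the new formula after this substitution, and $N$ is no longer restricted to admissible sublattice indices.

\section{Construction of Scalar Quantizers}\label{sec:scalar}
For $K=2$ and $L=1$ the cost $\Phi_0=3/(4\pi^2)$ corresponds to the $2.67$~dB of~\cite{th1}. The following template does considerably better. It deforms a pair of staggered quantizers of the kind used in~\cite{th3,chen}.

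\begin{theorem}\label{theo:scalar}
For two scalar descriptions, $e^{2\Ex^*_{2,1}}<1.732$. Hence the distortion product can be brought within $2.39$~dB of the rate-distortion bound.
\end{theorem}
\begin{proof}
Take $\Omega=[0,T)$ with $T$ a large integer. Description $1$ is the nearest integer, with distortion $1/12$. Description $0$ repeats the following pattern in each unit interval. For $0\le a<1$ and $s\in[-1,1]$ put
\[
x_-(s)=\frac{1+s}4+\frac a8(1-s^2),\qquad x_+(s)=\frac{3+s}4-\frac a8(1-s^2).
\]
These maps increase onto $[0,\frac12]$ and $[\frac12,1]$, with derivatives $(1-as)/4$ and $(1+as)/4$. Cut $[-1,1]$ into $M$ equal pieces. For each piece $J$, the set $x_-(J)\cup x_+(J)$ is a cell of description $0$, reproduced by its centroid. Its two parts have different nearest integers, so they are distinct regions $V_t$.

Let $s$ be uniform on $[-1,1]$ and let $M\to\infty$. The two regions near $s$ have lengths asymptotic to $(1\mp as)/(2M)$. Hence $\sum_t(\vol V_t)^3/T\sim(1+a^2)/(4M^2)$. The distortion of description $0$ tends to
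\[
d_0=E\Big[\frac{1-a^2s^2}4\big(x_+(s)-x_-(s)\big)^2\Big]
=\frac1{16}\Big(1-\frac{2a}3-\frac{a^2}5+\frac{2a^3}{15}-\frac{2a^4}{105}\Big).
\]
The lists have $MT$ and $T+1$ points, and $c_2=1/4$. So as $M,T\to\infty$ the cost tends to $\frac12(1+a^2)(d_0+\frac1{12})$. For $a=1/6$ this is below $0.07122$. Theorem~\ref{theo:refine} now gives $e^{2\Ex^*_{2,1}}\le(2\pi e)^2\cdot0.07122/12<1.732$.
\end{proof}

\section{Numerical Evaluation}\label{sec:num}
Table~\ref{tab:gain} lists the reduction of the distortion product that Theorem~\ref{theo:ach} guarantees relative to~\eqref{eq:old}, at equal rate and with the same lattice. The entries are the values of $20(\delta_L+\delta_{KL-L}-\delta_{KL})/(L\log10)$, so they do not include the gain from modulation. For $K=2$ they reflect the effect already studied in~\cite{th1,th2}, which Theorems~\ref{theo:template} and~\ref{theo:scalar} go beyond. For scalar quantizers with many descriptions, the central distortion falls by nearly $1.53$~dB while the rate and all side distortions stay the same.

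\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}\hline
$L$ & $K=2$ & $K=3$ & $K=4$ & $K\to\infty$\\ \hline
1 & 0.40 & 0.63 & 0.79 & 1.53\\
2 & 0.51 & 0.74 & 0.87 & 1.33\\
8 & 0.49 & 0.61 & 0.66 & 0.80\\
24 & 0.32 & 0.37 & 0.39 & 0.44\\ \hline
\end{tabular}
\caption{Reduction [dB] of $d_cd_s^{K-1}$ relative to MD-LVQ.}
\label{tab:gain}
\end{table}

\section{Conclusion and Discussion}
At high resolution, the best $K$-description quantizer in dimension $L$ spends $\frac12\log(KL)+O(1)$ nats per vector above the rate-distortion bound, uniformly in $K$ and $L$. This is $\frac12\log L+O(1)$ less than MD-LVQ spends. The price of the improvement is a central quantizer whose scale varies from region to region.

We have not determined the exact value of $\Ex^*_{K,L}$ for any $K\ge2$, and we made no attempt to optimize $C$. Theorem~\ref{theo:template} shows that the sphere formula is never the exact value. For two scalar descriptions the optimal gap lies between $1.53$ and $2.39$~dB. The lower bound involves only $d_s$ and $d_c$, and a sharp treatment of the intermediate distortions under arbitrary decoders remains open.

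\appendices
\section{Proof of Theorem~\ref{theo:refine}}\label{app:refine}
Scale the template so that $\Omega=[0,1)^L$, and ignore regions of zero volume. Fix $\eta>0$ and a finite quantizer $q$ of the unit cube whose distortion and entropy satisfy $d_qe^{2H_q/L}\le(1+\eta)b_L$. For an integer $m$ define $s_t$ by $s_t^L=(1+\eta)m^{-K}\vol V_t$. Since $V_t$ is a finite union of boxes, for large $m$ it meets at most $m^K$ cubes of the grid of side $s_t$. Give these small cubes distinct labels $(j_0,\dots,j_{K-1})\in\{1,\dots,m\}^K$.

To encode $x$, write $x/\Delta=c+x'$ with $c\in\mathbb Z^L$ and $x'\in\Omega$. Find the region $V_t$ and the small cube that contain $x'$. Apply a scaled copy of $q$ in that cube to get an index $j$. Form the $K$ messages $(c,y_k,j_k)$, where $y_k$ is sent as its position in $\mathcal C_k$, and append $j$ to message $0$. Assign the messages to the channels by one of the $K!$ permutations, selected by the first coordinate of $c$ modulo $K!$.

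Each decoder knows $c$ and hence the permutation. A side decoder outputs $\Delta(c+y_k)$. The central decoder recovers $t$, the small cube and $j$, and outputs the corresponding reproduction point of $q$.

Let $\Delta\to0$ and $m\to\infty$ in any manner. The permutation and $x'$ become independent and uniform in total variation. This is clear when $f$ is continuous with compact support, and follows for general $f$ by $L^1$ approximation. All side errors are $O(\Delta)$ and all central errors are $O(\Delta m^{-K/L})$. The small cubes not contained in their region carry a vanishing share of its volume. Therefore
\[
d_s\sim\Delta^2D,\qquad
d_c\sim\Delta^2d_q\,(1+\eta)^{2/L}m^{-2K/L}\sum_t(\vol V_t)^{1+2/L}.
\]
Also, every set of $\kappa$ channels has asymptotically the same distortion under averaging. Given the permutation, the law of $j$ tends to the output law of $q$. By~\eqref{eq:renyi}, each channel therefore satisfies
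\[
H(I_k)\le h(X)-L\log\Delta+\log m+\frac1K\Big(H_q+\sum_l\log\#\mathcal C_l\Big)+o(1).
\]
In the definition of $\Ex$ the terms in $\Delta$ and $m$ cancel, leaving
\[
\Ex\le\frac L2\log\big((2\pi e)^K(1+\eta)^{1+2/L}b_L\Phi\big)+o(1).
\]
The parameters $\Delta$ and $m$ can match any prescribed path of $(d_s,d_c)$ up to factors $1+o(1)$. Now let $\eta\to0$ slowly.

For the lattice version, replace the small cubes by the Voronoi cells of a copy of $\Lambda$ with cell volume $s_t^L$, and omit $j$. The computation is the same with $H_q=0$ and $d_q=G(\Lambda)$. \hfill$\square$

\section{Proof of Theorem~\ref{theo:template}}\label{app:template}
Write $y'$ for the first coordinate of $y\in\R^L$. For $\theta>0$ and $0\le\epsilon<1$ define
\[
\rho_0(y)=1+\epsilon\cos\theta y',\qquad\rho_1(y)=1-\epsilon\cos\theta y',\qquad\rho_k(y)=1\quad(k\ge2).
\]
With $w$ as in~\eqref{eq:w}, put $F_0=w$, $F_1=w^{1+2/L}$ and $F_2=|z|^2w$, and let
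\[
m_i(x)=\int_{\mathcal H}F_i(z)\prod_k\rho_k(x+z_k)\,dz,\qquad i=0,1,2 .
\]
These are positive, continuous, periodic functions of $x'$. Angle brackets denote the mean over a period.

\begin{lemma}\label{lem:cont}
There are templates along which $\sup_{t,\,x\in V_t}|x-\bar y|^2/D\to0$ and the cost tends to
\[
\Phi(\epsilon)=\Big\langle\frac{m_1}{m_0^{1+2/L}}\Big\rangle\Big(\frac1{KL-L}\Big\langle\frac{m_2}{m_0}\Big\rangle\Big)^{K-1}.
\]
\end{lemma}
\begin{proof}
Let $\Omega=[0,T)^L$, where $T$ is a multiple of the period. Choose lists $\mathcal C_k\subset[-1,T+1]^L$ whose counting measures, divided by $M$, converge weakly to $\rho_k(y)\,dy$ on that cube as $M\to\infty$. Cut $\Omega$ into equal cubes $B$ of side $\ell$. Cut each $B$ into slabs $V_t$, one for each tuple with $\bar y\in B$, with volumes proportional to $w(z)$.

The substitution $y_k=x+z_k$ has Jacobian $K^{L/2}$. Weak convergence of the product measures therefore gives
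\[
M^{-K}\sum_{t:\ \bar y\in B}F_i(z)\to K^{L/2}\int_Bm_i(x)\,dx .
\]
On $V_t$ we have $\sum_k|x-y_k|^2=|z|^2+K|x-\bar y|^2$ and $|x-\bar y|^2\le L\ell^2$. Let $M\to\infty$, then $\ell\to0$, then $T\to\infty$. We obtain
\[
\frac{\#\mathcal C_k}{MT^L}\to1,\qquad
D\to\frac1{KL}\Big\langle\frac{m_2}{m_0}\Big\rangle,\qquad
\frac{M^{2K/L}}{T^L}\sum_t(\vol V_t)^{1+2/L}\to\frac1K\Big\langle\frac{m_1}{m_0^{1+2/L}}\Big\rangle .
\]
The claim follows because $Kc_KK^{K-1}=(K-1)^{K-1}$.
\end{proof}

It now suffices to find $\theta$ and $\epsilon$ with $\Phi(\epsilon)<\Phi_0$. Let $\mu_i=\int_{\mathcal H}F_i$. The uniform law on the unit ball of $\mathcal H\times\R^L$ has marginal density $\omega_Lw/\omega_{KL}$ on $\mathcal H$, and each of its coordinates has variance $1/(KL+2)$. Since $F_1=(1-|z|^2)w$, this gives
\[
\mu_0=\frac{\omega_{KL}}{\omega_L},\qquad\frac{\mu_1}{\mu_0}=\frac{L+2}{KL+2},\qquad\frac{\mu_2}{\mu_0}=\frac{KL-L}{KL+2}.
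\]
Hence $\Phi(0)=(\omega_L/\omega_{KL})^{2/L}(L+2)(KL+2)^{-K}=\Phi_0$.

Each $F_i$ is invariant under exchanging $z_0$ and $z_1$, so the terms linear in $\epsilon$ cancel:
\[
m_i(x)=\mu_i-\epsilon^2\int_{\mathcal H}F_i(z)\cos\theta(x'+z_0')\cos\theta(x'+z_1')\,dz .
\]
The product of the cosines has mean $\frac12\cos\theta(z_0'-z_1')$ over $x'$. Expanding in $\epsilon^2$ gives
\[
\log\frac{\Phi(\epsilon)}{\Phi_0}=-\frac{\epsilon^2}2\int_{\mathcal H}\Big[\frac{F_1}{\mu_1}+(K-1)\frac{F_2}{\mu_2}-\Big(K+\frac2L\Big)\frac{F_0}{\mu_0}\Big]\cos\theta(z_0'-z_1')\,dz+O(\epsilon^4).
\]
The bracket equals
\[
\frac{(KL+2)\,w}{\mu_0}\Big(\frac{1-|z|^2}{L+2}+\frac{|z|^2}L-\frac1L\Big)=-\frac{2(KL+2)}{L(L+2)\mu_0}\,(1-|z|^2)_+^{1+L/2}.
\]
In dimension $n$, the Fourier transform of $(1-|z|^2)_+^a$ at a frequency of norm $r$ is a positive multiple of the Bessel function $J_{a+n/2}(r)$~\cite[Ch.~IV, Theorem 4.15]{stein}. The functional $z_0'-z_1'$ has norm $\sqrt2$ on $\mathcal H$. So the coefficient of $\epsilon^2$ is a positive multiple of $J_{1+KL/2}(\sqrt2\,\theta)$.

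This Bessel function takes negative values. Choose $\theta$ at such a value and $\epsilon>0$ small. Then $\Phi(\epsilon)<\Phi_0$, and any $\Phi_1$ strictly between them has the required property. \hfill$\square$

\section{Proof of Theorem~\ref{theo:conv}}\label{app:conv}
In this appendix $C$ denotes absolute constants that may change from line to line. For a real random variable $\xi$ let $Q(\xi;\lambda)=\sup_s\Pr(s\le\xi\le s+\lambda)$. We use the Kolmogorov--Rogozin inequality~\cite{rogozin}: if the $\xi_k$ are independent and $0<\lambda_k\le\lambda$, then
\begin{equation}\label{eq:kr}
Q\Big(\sum_k\xi_k;\lambda\Big)\le C\lambda\Big(\sum_k\lambda_k^2\big(1-Q(\xi_k;\lambda_k)\big)\Big)^{-1/2}.
\end{equation}

The idea is as follows. Given a noisy copy of $X$, the self-information of the whole tuple $I$ fluctuates on the scale $\sqrt L$. If the descriptions were conditionally independent, it would fluctuate on the scale $\sqrt{KL}$. This mismatch costs $\frac12\log K$ nats. The first lemma shows that each description really does contribute a fluctuation of order $\sqrt L$, whatever its codebook and its probabilities.

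\begin{lemma}\label{lem:flat}
Let $J$ be a discrete random variable and $V=y(J)+W_0$, where $W_0$ is standard Gaussian in $\R^L$ and independent of $J$. Let $Z$ be the density of $V$, let $q(j|v)$ be the posterior law of $J$, and put $\xi(j,v)=-\log q(j|v)$. Let $B_\epsilon$ be the set of $v$ for which $Q(\xi(J,v);\epsilon\sqrt L)>1-\epsilon$ when $J\sim q(\cdot|v)$. Let $W_1\sim\phi_{1/(4\sqrt L)}$ and $\mu=E\|Z(\cdot+W_1)-Z\|_1$. Then for $\epsilon>0$,
\[
\Pr(V\in B_\epsilon)\le C(\epsilon+\mu)^{1/32}.
\]
\end{lemma}
\begin{proof}
The sets $B_\epsilon$ increase with $\epsilon$, so we may assume $\mu\le\epsilon\le1$. Put $B=B_\epsilon$ and $\eta=\epsilon^{1/4}$. For $v\in B$ choose, measurably, a number $s(v)$ such that $|\xi(J,v)-s(v)|\le\epsilon\sqrt L$ with posterior probability at least $1-\epsilon$. Let $W_1,W_2$ be identically distributed and independent of each other and of $(J,V)$. Put $W=W_1+W_2$, $V'=V+W$ and $\mathcal B=\{V\in B,\,V'\in B\}$.

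The triple $(V,V+W_1,V')$ has density $Z(v)\phi(v_1-v)\phi(v'-v_1)$, where $\phi$ is the density of $W_1$. Replacing $Z(v)$ by $Z(v_1)$ changes this density by $\mu$ in $L^1$. After the replacement, $V$ and $V'$ are conditionally independent and identically distributed given the middle point. Hence exchanging $V$ and $V'$ changes the probability of an event about $(V,V')$ by at most $2\epsilon$. By Jensen's inequality we also get
\begin{equation}\label{eq:square}
\Pr(\mathcal B)\ge\Pr(V\in B)^2-3\epsilon .
\end{equation}

Let $\mathcal F\subset\mathcal B$ be the event that $|\xi(J,V)-s(V)|$ and $|\xi(J,V')-s(V')|$ are both at most $\epsilon\sqrt L$. The likelihood ratio of the law of $(J,V')$ to the law of $(J,V)$ has second moment $(1-\frac1{4L})^{-L/2}\le4$. By the Cauchy--Schwarz inequality,
\[
\Pr(\mathcal B\setminus\mathcal F)\le\epsilon+2\sqrt\epsilon\le3\eta^2 .
\]

Put $\Xi=\xi(J,V')-\xi(J,V)$, and on $\mathcal B$ put $S=s(V')-s(V)$. On $\mathcal F$ we have $|\Xi-S|\le2\epsilon\sqrt L$. Given $(V,V')$, the law of $J$ is $q(\cdot|V)$, so $E[e^{-\Xi}\mid V,V']=1$. Let $\lambda=2\epsilon\sqrt L+\eta$. Where $S<-\lambda$, the event $\mathcal F$ forces $\Xi<-\eta$. Its conditional probability is then at most $e^{-\eta}\le1-\eta/2$. Consequently
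\[
\Pr(\mathcal B,\,S<-\lambda)\le\frac2\eta\Pr(\mathcal B\setminus\mathcal F)\le6\eta .
\]
Exchanging $V$ and $V'$ gives $\Pr(\mathcal B,\,S>\lambda)\le6\eta+2\epsilon$. On $\mathcal F\cap\{|S|\le\lambda\}$ we have $|\Xi|\le5\eta\sqrt L$. Thus
\begin{equation}\label{eq:small}
\Pr(\mathcal B)\le C\eta+\Pr\big(|\Xi|\le5\eta\sqrt L\big).
\end{equation}

By Bayes' rule,
\[
\Xi=\langle W_0,W\rangle+\tfrac12|W|^2+\log\frac{Z(V')}{Z(V)},
\]
with the Euclidean inner product. Since $E|Z(V')/Z(V)-1|\le2\mu$, the logarithm exceeds $\eta$ in absolute value with probability at most $C\epsilon/\eta\le C\eta$.

Given $|W|=r$, the sum of the first two terms is Gaussian with mean $r^2/2$ and variance $r^2$. Put $b=6\eta\sqrt L$. If $r^2\ge4b$, the density of this sum on $[-b,b]$ is at most $r^{-1}e^{-r^2/32}\le Cr^{-2}$. So for every $r$ the sum lies in $[-b,b]$ with probability at most $C\min(1,b/r^2)\le C(b/r^2)^{1/4}$. Here $b/r^2=12\eta L/\chi_L^2$ for a chi-square variable $\chi^2_L$. By convexity, $E(L/\chi_L^2)^{1/4}\le E(\chi_1^2)^{-1/4}<\infty$. Hence the right side of~\eqref{eq:small} is at most $C\eta^{1/4}=C\epsilon^{1/16}$, and~\eqref{eq:square} completes the proof.
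\end{proof}

We now fix a high-resolution sequence, along which all $o(1)$ terms are taken. Let $P$ and $P_k$ be the laws of $I$ and $I_k$.

\emph{Step 1: Decomposition of the excess rate.}
Let $\sigma^2=d_s/(K-1)$ and $\tau=K\sigma^2=d_s+\sigma^2$. Let $U=X+W$, where $W\sim\phi_{\sigma^2}$ is independent of $X$, and let $g$ be the density of $U$. Define
\[
Z_k(u)=\sum_iP_k(i)\phi_\tau(u-y_k(i)),\qquad q_k(i|u)=\frac{P_k(i)\phi_\tau(u-y_k(i))}{Z_k(u)},\qquad D_k=\int g\log\frac g{Z_k}\ge0 .
\]
Put $\xi_k=-\log q_k(I_k|U)$ and $\zeta=-\log P(I|U)$, and define
\[
\imath_0=\log\frac{f(X)}{P(I)\,\phi_{d_c}(X-\hat X)},\qquad\imath_1=\sum_k\xi_k-\zeta=\log\frac{P(I|U)}{\prod_kq_k(I_k|U)} .
\]
Both are log-likelihood ratios, so $Ee^{-\imath_0}\le1$ and $Ee^{-\imath_1}\le1$. Using $\sum_kE|U-y_k(I_k)|^2=KL\tau$ and $h(U|I)\ge h(W)$, we find
\begin{align*}
E\imath_0&=H(I)-h(X)+\tfrac L2\log(2\pi e\,d_c),\\
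\sum_kE\xi_k&=\sum_kH(I_k)+\tfrac{KL}2\log(2\pi e\tau)-Kh(U)-\sum_kD_k,\\
E\zeta&\ge H(I)-h(U)+\tfrac L2\log(2\pi e\sigma^2).
\end{align*}
Since $h(U)\ge h(X)$ and $\tau^K/\sigma^2=d_s^{K-1}/c_K$, it follows that
\begin{equation}\label{eq:decomp}
\Ex\ge E\imath_0+E\imath_1+\sum_kD_k .
\end{equation}
We have $E\imath_1\ge0$, so~\eqref{eq:zador} gives the first bound $\liminf\Ex\ge\beta_L$.

\emph{Step 2: The central cells.}
Define
\[
v=\frac{P(I)}{f(X)},\qquad r=\frac{|X-\hat X|^2}{Ld_c},\qquad A=\frac L2(r-1-\log r)\ge0,\qquad T=\log\frac{\omega_L|X-\hat X|^L}{v}.
\]
Substituting these and using Stirling's bound $\Gamma(1+s)\ge\sqrt{2\pi s}\,(s/e)^s$ gives
\begin{equation}\label{eq:i0}
\imath_0=A+T+\frac L2\log\frac{2\pi e}L-\log\omega_L\ \ge\ A+T+\frac12\log L .
\end{equation}
We claim that for each fixed $t$,
\begin{equation}\label{eq:T}
\Pr(T\le-t)\le4e^{-t}+o(1).
\end{equation}
By Lusin's theorem, for any $\eta>0$ there is a continuous $\tilde f$ with $\Pr(\tilde f(X)\ne f(X))\le\eta$. Since $\hat X\to X$ in probability, the event $\tilde f(\hat X)/2\le f(X)\le2\tilde f(\hat X)$ has probability at least $1-\eta-o(1)$. On this event, suppose that $I=i$, $\hat X=\hat x_i$ and $T\le-t$. Then $X$ lies in the ball about $\hat x_i$ of volume $2e^{-t}P(i)/\tilde f(\hat x_i)$, at a point where $f\le2\tilde f(\hat x_i)$. This has probability at most $4e^{-t}P(i)$. Summing over $i$ and letting $\eta\to0$ proves~\eqref{eq:T}.

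\emph{Step 3: Concentration of $\zeta$.}
Let $g(u|i)$ be the conditional density of $U$ given $I=i$. By Bayes' rule,
\[
\zeta=-\log v-\log\phi_{\sigma^2}(W)+\log\frac{g(U)}{f(X)}+\log\frac{\phi_{\sigma^2}(W)}{g(U|I)} .
\]
The third term tends to zero in probability, because
\[
E\Big|\frac{g(U)}{f(X)}-1\Big|\le\|g-f\|_1+E\|f(\cdot+W)-f\|_1\to0 .
\]
Call the fourth term $\imath$. It satisfies $Ee^{-\imath}\le1$ and
\[
E\imath=h(U|I)-h(W)\le\frac L2\log\Big(1+\frac{d_c}{\sigma^2}\Big)\to0 .
\]
Hence $E[\imath+e^{-\imath}-1]\to0$, and $\imath\to0$ in probability as well.

Up to deterministic constants, the first term is $T-\frac L2\log r$ and the second is $\sqrt L\,Y$, where $Y=(|W|^2/\sigma^2-L)/(2\sqrt L)$ has $EY^2=\frac12$. The inequality $e^x-1-x\ge\frac13\min(x^2,|x|)$ gives $\frac12\sqrt L\,|\log r|\le C(1+A)$. So there is a deterministic $c$, depending on the quantizer, such that the integer $j=\lfloor(\zeta-c)/\sqrt L\rfloor$ satisfies $|j|\le C(1+A+|T|)+|Y|$ with probability $1-o(1)$. On that event,
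\begin{equation}\label{eq:j}
2\log(1+|j|)\le C+\tfrac12(A+|T|)+2\log(1+|Y|).
\end{equation}

\emph{Step 4: Anti-concentration under the product law.}
Let $B_{k,\epsilon}$ be the set defined as in Lemma~\ref{lem:flat} for the posterior $q_k(\cdot|u)$. Put
\[
\epsilon_k(u)=\inf\{\epsilon\in(0,1]:u\in B_{k,\epsilon}\},\qquad a(u)=\frac12\log\Big(1+\sum_k\epsilon_k(u)^3\Big).
\]
Fix $u$, and draw the indices independently from the laws $q_k(\cdot|u)$. If $\epsilon_k=\epsilon_k(u)>0$, then $1-Q(\xi_k;\epsilon_k\sqrt L/2)\ge\epsilon_k/2$. Inequality~\eqref{eq:kr}, together with the trivial bound $Q\le1$, gives $Q(\sum_k\xi_k;\sqrt L)\le Ce^{-a(u)}$ under this product law.

Return to the true law. If $s-1<\imath_1\le s$ and $j=l$, then $\sum_k\xi_k=\zeta+\imath_1$ lies in a fixed interval of length $\sqrt L+1$, and $P(I|U)\le e^s\prod_kq_k(I_k|U)$. Therefore
\[
\Pr(s-1<\imath_1\le s,\ j=l\mid U=u)\le Ce^{s-a(u)} .
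\]
Sum this over $s=a(u)-2\log(1+|l|)-t-n$ for $n=0,1,\dots$, and then over $l\in\mathbb Z$. We get
\begin{equation}\label{eq:i1}
\Pr\big(\imath_1\le a(U)-2\log(1+|j|)-t\big)\le Ce^{-t}.
\end{equation}

Let $\Theta=\imath_0+\imath_1-\frac12\log L-a(U)$ and fix $t\ge0$. Exclude the events in~\eqref{eq:T} and~\eqref{eq:i1}, the event $|Y|\ge e^t$, and the event that~\eqref{eq:j} fails. On what remains, \eqref{eq:i0} and~\eqref{eq:j} give $\Theta\ge-C-5t$. Hence
\[
\Pr(\Theta<-C-5t)\le Ce^{-t}+o(1).
\]
Moreover $Ee^{-\imath_0}\le1$, $Ee^{-\imath_1}\le1$ and $a\le\frac12\log(K+1)$. So $\Pr(\Theta<-t)\le C_{K,L}e^{-t/2}$ uniformly along the sequence, for some $C_{K,L}$ depending only on $K$ and $L$. This allows us to integrate the previous bound over $t$ by dominated convergence, which gives $E\Theta\ge-C-o(1)$. With~\eqref{eq:decomp} we obtain
\begin{equation}\label{eq:almost}
\Ex\ge\frac12\log L+Ea(U)+\sum_kD_k-C-o(1).
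\end{equation}

\emph{Step 5: The size of $a(U)$.}
Apply Lemma~\ref{lem:flat} to $J=I_k$, after dividing all vectors by $\sqrt\tau$. Pinsker's inequality gives $\|g-Z_k\|_1\le\sqrt{2D_k}$. A translation changes $g$ in $L^1$ by no more than it changes $f$, and $\tau\to0$. So the number $\mu$ in the lemma is at most $2\sqrt{2D_k}+o(1)$. Passing from the density $Z_k$ to $g$ changes a probability by at most $\min(1,\sqrt{2D_k})$. Therefore, uniformly in $t\ge0$,
\[
\Pr(\epsilon_k(U)<e^{-t})\le C\big(e^{-t/32}+D_k^{1/64}\big)+o(1).
\]
Integrating over $0\le t\le\log K$ gives
\[
E\min\Big\{\log\frac1{\epsilon_k(U)},\log K\Big\}\le C+CD_k^{1/64}\log K+o(1).
\]
By the inequality of arithmetic and geometric means,
\[
2a(u)\ge\log K+\frac1K\sum_k\log\Big(\epsilon_k(u)^3+\frac1K\Big)\ge\log K-\frac3K\sum_k\min\Big\{\log\frac1{\epsilon_k(u)},\log K\Big\}.
\]
By concavity, $\frac1K\sum_kD_k^{1/64}\le K^{-1/64}(\sum_kD_k)^{1/64}$, and $K^{-1/64}\log K$ is bounded. Consequently
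\[
Ea(U)\ge\frac12\log K-C-C\Big(\sum_kD_k\Big)^{1/64}-o(1).
\]
Insert this in~\eqref{eq:almost}. Since $x-Cx^{1/64}$ is bounded below on $x\ge0$ by an absolute constant, we conclude that $\liminf\Ex\ge\frac12\log(KL)-C$. \hfill$\square$

\end{document}
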